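# Free spectrahedra are the matrix convex sets of linear degree growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helton and McCullough proved that a bounded convex set defined by a noncommutative polynomial is defined by one linear matrix inequality (LMI). We show that no noncommutative description is needed. A closed matrix convex set with interior is a free spectrahedron if and only if the boundary of its $n$-th level lies in an algebraic hypersurface of degree $O(n)$. The hypersurfaces may be unrelated from level to level. We also express the least size of the LMI as a degree, and we prove growth gaps. For cones, degree below $n^{3/2}$ already forces an LMI. For subhomogeneous sets, degree $o(n^2)$ does, and this is sharp.

## 1. Introduction

Let $\mathbb H_n^g$ be the space of $g$-tuples of Hermitian $n\times n$ matrices. We identify polynomials on $\mathbb H_n^g$ with polynomials on its complexification $M_n^g$.

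A sequence $K=(K(n))$ with $K(n)\subset\mathbb H_n^g$ is *matrix convex* if it is closed under direct sums and under compressions $X\mapsto V^*XV$ by isometries. We call it a *matrix convex body* if, in addition, every $K(n)$ is closed and $K(1)$ has an interior point. Boundedness is not required.

A *free spectrahedron* is a set
$$\Big\{X:\ A_0\otimes I+\sum_j A_j\otimes X_j\succeq0\Big\},$$
where the $A_j$ are Hermitian matrices of one finite size. Let $\ell(K)$ be the least possible size.

### Known results

Let $p$ be a symmetric $\delta\times\delta$ noncommutative polynomial of degree $d$ with $p(0)$ invertible. Let $\mathcal D_p(n)$ be the component of $0$ in $\{X:\det p(X)\ne0\}$. Working over the reals, Helton and McCullough [HM1] proved that if $\mathcal D_p$ is bounded and convex at every level, then it is the solution set of a strict LMI. Their size bound is $\nu(\nu+1)/2$, where $\nu=\delta(1+g+\dots+g^d)$.

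They extended the theorem to rational expressions in [HM2]. Kriel [Kr] gave a new proof and a slight generalization. Helton, Klep, McCullough and Volčič [HKMV] located the minimal pencil inside a realization of $p^{-1}$ and gave an algorithm to compute it. Boundedness is now known to be unnecessary; see the survey [Vo, §4].

These results start from one noncommutative function that describes all levels at once. A different criterion for abstract operator systems, not phrased in terms of degrees, is [FNT, Theorem 2.3].

### New results

Let $f_n$ be a nonzero polynomial of least degree vanishing on $\partial K(n)$. This is an ordinary commutative polynomial in the matrix entries, and it is unique up to a scalar (Lemma 1). Put
$$D_n=\deg f_n,\qquad e_n=\text{the joint degree of $f_n$ in the first rows of }X_1,\dots,X_g .$$
Both are $\infty$ if there is no such polynomial.

Call $K$ *$r$-maximal* if a tuple lies in $K$ whenever all its compressions of size at most $r$ do. For operator systems, this is equivalent to $r$-subhomogeneity [DN].

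**Theorem A.** *For a matrix convex body $K$, the following are equivalent.*

1. *$K$ is a free spectrahedron.*
2. *$\liminf D_n/n<\infty$.*
3. *$e_n<\sqrt n$ for all large $n$.*
4. *$K$ is $r$-maximal for some $r$, and $D_n=o(n^2)$.*

*In that case $\rho=\lim D_n/n$ exists, and*
$$\rho\ \le\ \ell(K)\ =\ \max_n e_n\ \le\ \tfrac{g+1}{2}\,\rho .$$
*The constant $(g+1)/2$ is optimal for every $g$. In (4), $o(n^2)$ cannot be replaced by $O(n^2)$.*

*For real symmetric matrices, (1), (2) and (4) remain equivalent, and $\ell(K)\le2(g+1)\liminf D_n/n$.*

**Corollary B.** *Let $S=(S(n))$ be a nonempty set of Hermitian, or real symmetric, tuples whose closure is matrix convex. Suppose there is a constant $C$ with the following property for infinitely many $n$. There are $s_i\times s_i$ matrices $P_i$, whose entries are polynomials of degree at most $d_i$ in the entries of $X$, such that*

- *$\sum_i s_id_i\le Cn$, and*
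- *$S(n)$ is a union of connected components of fibres of $X\mapsto(\operatorname{rank}P_i(X))_i$.*

*Then $\overline S$ is a free spectrahedron. If $\overline S(1)$ has interior, the size can be taken at most $(g+1)C/2$ over $\mathbb C$, and at most $2(g+1)C$ over $\mathbb R$.*

Inertia is constant on a connected family of Hermitian matrices of constant rank. So Corollary B covers every Boolean combination of conditions $p_i(X)\succ0$, $p_i(X)\succeq0$ and $\det p_i(X)\neq0$, and the connected components of such sets. The $p_i$ may contain traces, and their coefficients may depend on $n$.

**Corollary C.**

- *(a) Let $p$ be any Hermitian matrix of noncommutative polynomials. If $\{X:p(X)\succeq0\}$ is convex at every level, then it is a free spectrahedron. Here $p(X)$ may be singular for every $X$.*
- *(b) A matrix convex set whose $n$-th level is an ordinary spectrahedron of size $O(n)$ is a free spectrahedron.*
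- *(c) If the levels of a complex matrix convex body are cones, then either it is a free spectrahedron or $D_n\ge n^{3/2}$ for infinitely many $n$. This applies to every finite-dimensional operator system.*
- *(d) The theorem of [HM1] holds without boundedness and with size at most $2(g+1)\delta d$. Over $\mathbb C$ the size is at most $(g+1)\delta d/2$.*

A bound linear in $\delta d$ for (d) can also be extracted from [HKMV] and [NT]. The main novelty is the characterization in Theorem A. I do not know whether $D_n=o(n^2)$ alone implies (1).

### Tools

We use two published theorems. Write $L_A(X)=I-\sum_j A_j\otimes X_j$ and $\mathcal D_A=\{X:L_A(X)\succeq0\}$.

* **Separation** [EW]. If $K$ is closed and matrix convex, $0\in K(1)$, and $X\notin K(n)$, then some $A\in\mathbb H_n^g$ satisfies $K\subset\mathcal D_A$ and $X\notin\mathcal D_A$.
* **Matrix invariants** [Pr, Ra]. The polynomials on $M_n^g$ invariant under simultaneous conjugation are spanned by products of traces of words. The products of traces of nonempty cyclic words, of total length at most $n$, are linearly independent.

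The use of direct sums and compactness to choose one pencil for many points comes from [HM1]. The evaluations at block triangular and nilpotent tuples in Section 5 are standard in realization theory.

## 2. Boundary polynomials

We work over $\mathbb C$ until Section 8. We exclude the trivial case where $K$ is the whole space.

Translation by a scalar tuple changes nothing in Theorem A, so assume $0\in\operatorname{int}K(1)$. Then $0\in\operatorname{int}K(n)$, because $X$ is the average of the unitarily diagonalizable tuples $(0,\dots,gX_j,\dots,0)$. The gauge $\lambda(X)=\inf\{t>0:X/t\in K\}$ is Lipschitz on each level. We have $\partial K(n)=\{\lambda=1\}$ and $\lambda(X\oplus Y)=\max(\lambda(X),\lambda(Y))$.

**Lemma 1.** *Suppose $D_n<\infty$.*

- *(a) $f_n$ is squarefree and divides every polynomial vanishing on $\partial K(n)$. Each irreducible factor of $f_n$ vanishes on a nonempty relatively open subset of $\partial K(n)$. It divides every polynomial that vanishes on such a subset.*
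- *(b) The factors of $f_n$ are invariant under conjugation by $GL_n$.*
- *(c) $df_n\ne0$ on a dense subset of $\partial K(n)$.*
- *(d) Let a polynomial $F$ vanish on $\partial K(n)$, and let $dF(X)\ne0$ at some $X\in\partial K(n)$. Then $\kappa=dF(X)[X]\neq0$. Moreover $dF(X)/\kappa$ is the only linear functional $\varphi\le\lambda$ with $\varphi(X)=1$.*

*Proof.* The boundary is a topological hypersurface. The real common zeros of two coprime polynomials have codimension at least two. So if an irreducible $P$ vanishes on a nonempty open piece of the boundary, then $P$ divides every polynomial vanishing on that piece.

Let $F\ne0$ vanish on the boundary. Every open piece is covered by the finitely many closed zero sets of the factors of $F$. It therefore contains a smaller open piece on which one factor vanishes. It follows that $f_n$ is the product of all such $P$, which proves (a).

An irreducible factor of a squarefree polynomial cannot divide all its partial derivatives. This gives (c).

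The connected group $PU(n)$ permutes the factors up to scalars and has no nontrivial characters. So it fixes each factor, and (b) follows by complexification.

For (d), expand $F\big((X+\varepsilon Z)/\lambda(X+\varepsilon Z)\big)=0$ to get
$$\varepsilon\, dF(X)[Z]=\kappa\,\big(\lambda(X+\varepsilon Z)-1\big)+O(\varepsilon^2).$$
Hence $\kappa\ne0$, and $\lambda$ has derivative $dF(X)/\kappa$ at $X$. ∎

By (b), $f_n$ has degree $e_n$ in every row. Hence $D_n\le ne_n$.

**Lemma 2.** *Let $C$ be a closed convex neighbourhood of $0$ in a real vector space $V_0\oplus V_1$. Let a polynomial $F\ne0$ vanish on a relatively open set $U\subset\partial C$. Let $F_{\rm low}(x,z)$ be its lowest nonzero homogeneous part in $z\in V_1$. Then $F_{\rm low}(x,z)=0$ for all $x\in U\cap V_0$ and all $z$.*

*Proof.* Let $k$ be the degree of $F_{\rm low}$ in $z$. Let $t_\varepsilon$ be the gauge of $x+\varepsilon z$, so $t_\varepsilon\to1$. For small $\varepsilon$ we have $0=\varepsilon^{-k}F\big((x+\varepsilon z)/t_\varepsilon\big)$, and the right side tends to $F_{\rm low}(x,z)$. ∎

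Take $V_0$ to be the block diagonal tuples $X\oplus Y$ in $\mathbb H^g_{a+b}$. If $D_{a+b}<\infty$, then $(f_{a+b})_{\rm low}$ vanishes when $(X,Y)$ lies in $\partial K(a)\times K(b)$ or in $K(a)\times\partial K(b)$. Therefore
$$f_a(X)f_b(Y)\ \text{ divides }\ (f_{a+b})_{\rm low}. \tag{2.1}$$
In particular $D_{a+b}\ge D_a+D_b$. By Fekete's lemma,
$$\rho:=\lim D_n/n=\sup D_n/n\in[0,\infty].$$

**Proof that (1) implies (2), (3) and (4).** Take a defining pencil of size $\ell=\ell(K)$. Since $0$ is interior, $\ker A_0\subset\ker A_j$ for all $j$. By minimality $A_0\succ0$, so we may assume $K=\mathcal D_A$.

Then $f_n$ divides $\det L_A(X)$. The first rows of the $X_j$ occur in only $\ell$ rows of $L_A(X)$. Thus
$$D_n/n\le e_n\le\ell(K). \tag{2.2}$$
Every vector in $\mathbb C^\ell\otimes\mathbb C^n$ lies in $\mathbb C^\ell\otimes\mathcal M$ for some subspace $\mathcal M$ of dimension at most $\ell$. So $\mathcal D_A$ is $\ell$-maximal. ∎

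## 3. Subquadratic growth forces multiplicativity

**Lemma 3.** *If $D_{a+b}<\infty$ and $D_{a+b}-D_a\le a$, then $f_{a+b}(X\oplus Y)\not\equiv0$ on $M_a^g\times M_b^g$.*

*Proof.* Write a tuple as $\begin{pmatrix}X&\beta\\ \gamma&Y\end{pmatrix}$. By invariance under $tI\oplus I$, each monomial of $f_{a+b}$ has equal degrees in $\beta$ and $\gamma$. Let $k$ be this common degree for $(f_{a+b})_{\rm low}$. We must show $k=0$.

By (2.1), $(f_{a+b})_{\rm low}=f_a(X)\,G(X,Y,\beta,\gamma)$ with $\deg G\le a$. For any $a\times b$ matrix $T$, conjugation by $\begin{pmatrix}I&T\\0&I\end{pmatrix}$ gives
$$\begin{pmatrix}X&\beta\\ \varepsilon\gamma&Y\end{pmatrix}\sim\begin{pmatrix}X-\varepsilon T\gamma&\beta+XT-TY-\varepsilon T\gamma T\\ \varepsilon\gamma&Y+\varepsilon\gamma T\end{pmatrix}.$$
Comparing coefficients of $\varepsilon^k$ shows that $G$ is invariant under $\beta\mapsto\beta+XT-TY$.

Let $G'$ be the top homogeneous part of $G$ in $X$. Replace $(X,T)$ by $(sX,T/s)$ and let $s\to\infty$. We find that $G'$ is invariant under $\beta\mapsto\beta+XT$.

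Stack $X$ into a $ga\times a$ matrix and $\beta$ into a $ga\times b$ matrix. If column $i$ of $X$ is $\varepsilon z$, then $T=\varepsilon^{-1}E_{il}$ adds $z$ to column $l$ of $\beta$. Letting $\varepsilon\to0$, we see that $G'$ does not depend on $\beta$ when a column of $X$ is zero.

Suppose $k\ge1$. Then $G'$ vanishes whenever a column of $X$ is zero. So each of its monomials contains a variable from each of the $a$ columns. This gives $\deg G\ge a+2k$, a contradiction. ∎

**Lemma 4.** *Let $G\ne0$ be a conjugation invariant polynomial on $M^g_{N+a}$ of degree at most $N$. For every $X\in M_a^g$, the polynomial $W\mapsto G(W\oplus X)$ on $M_N^g$ is nonzero.*

*Proof.* Write $G$ as a polynomial of total word length at most $N$ in the traces $t_w$ of cyclic words. The restriction is obtained by the invertible substitution $t_w\mapsto t_w+\operatorname{tr}w(X)$. The result is a nonzero formal polynomial of total word length at most $N$. So it is nonzero on $M_N^g$. ∎

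For $X$ of size $m\le N$, write $f_N(X)$ for $f_N(X\oplus0_{N-m})$. Denote this polynomial on $M_m^g$ by $f_{N,m}$.

**Proposition 5.** *Suppose $D_n=o(n^2)$. After moving the origin within $\operatorname{int}K(1)$, we can normalize $f_N(0)=1$ for all $N$. Then*
$$f_N(X\oplus Y)=f_N(X)f_N(Y) \tag{3.1}$$
*whenever the total size is at most $N$. Moreover*
$$f_m=f_{m,m}\mid f_{m+1,m}\mid f_{m+2,m}\mid\cdots. \tag{3.2}$$

*Proof.* Fix $m$. There is an $N$ with $D_{N+m}-D_N\le N$, since otherwise $D_n$ would grow quadratically. Let $a\ge0$, $b\ge1$ and $a+b\le m$. By monotonicity of $D_n$, Lemma 3 and (2.1),
$$f_{N+a+b}(Z\oplus Y)=f_{N+a}(Z)\,G_{a,b}(Z,Y),\qquad G_{a,b}\ne0,\quad\deg G_{a,b}\le N,$$
for $Z\in M_{N+a}^g$ and $Y\in M_b^g$. The polynomial $G_{a,b}$ is conjugation invariant in $Z$.

Take $b=1$ and apply Lemma 4 for $a=0,\dots,m-1$ in turn. We obtain
$$f_{N+a}(W\oplus y_1\oplus\dots\oplus y_a)\not\equiv0\qquad(a\le m,\ W\in M_N^g,\ y_i\in\mathbb C^g).$$
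By (2.1), it follows that $f_m(y_1\oplus\dots\oplus y_m)\not\equiv0$.

Now let $a+b=m$. Suppose $f_m(X\oplus Y)$ has an irreducible factor $R(X,Y)$ involving both $X$ and $Y$. By (2.1), $R$ divides
$$f_{N+m}(W\oplus X\oplus Y)=f_{N+a}(W\oplus X)\,G_{a,b}(W\oplus X,Y).$$
The first factor is nonzero and does not involve $Y$. So $R$ divides the second.

Choose $Y$ such that $G_{a,b}(\cdot,Y)\ne0$ and $R(\cdot,Y)$ is nonconstant. Choose a complex zero $X$ of $R(\cdot,Y)$. Then $G_{a,b}(W\oplus X,Y)=0$ for all $W$, contrary to Lemma 4. Hence
$$f_m(X\oplus Y)=u(X)\,v(Y)\quad\text{for some polynomials }u,v. \tag{3.3}$$

By the case $a=1$ and symmetry, $f_m(y_1\oplus\dots\oplus y_m)$ is a product of nonzero polynomials in the separate $y_i$. Thus $y\mapsto f_m(yI_m)$ is nonzero. Choose $y\in\operatorname{int}K(1)$ outside these countably many zero sets, and make it the origin.

Now (3.3) and permutation invariance give (3.1), and (2.1) gives (3.2). ∎

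Each of (2), (3) and (4) implies $D_n=o(n^2)$. We keep the normalization of Proposition 5 in Sections 4–7.

## 4. The second variation of the boundary

Let $a_1,\dots,a_g$ be self-adjoint elements of a unital $C^*$-algebra $\mathcal A$. For a tuple $\beta$ of rectangular matrices, put $\Lambda(\beta)=\sum_j a_j\otimes\beta_j$. Put $L=I-\Lambda$, and suppose $K=\{X:L(X)\succeq0\}$.

Fix $X\in\partial K(m)$. Let $\Omega_X$ be the set of states $\omega$ on $M_m(\mathcal A)$ with $\omega(\Lambda(X))=1$. It is a nonempty weak\* compact face of the state space.

A *test pair of size $k$* is a pair $(Y,\beta)$ with $Y\in\operatorname{int}K(k)$ and $\beta\in M_{k\times m}^g$. Put
$$q_\omega(Y,\beta)=\omega\big(\Lambda(\beta)^*L(Y)^{-1}\Lambda(\beta)\big),\qquad Q(Y,\beta)=\max_{\omega\in\Omega_X}q_\omega(Y,\beta).$$
Call $\omega\in\Omega_X$ *optimal* for the pair if it attains this maximum.

**Lemma 6.** *Suppose $df_{N,m}(X)\ne0$.*

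- *(a) For test pairs of a fixed size $k\le N-m$, the function $f_N(Y)Q(Y,\beta)$ is a polynomial in $Y$. The function $Q(Y,\cdot)$ is a Hermitian form.*
- *(b) Any finite list of test pairs of total size at most $N-m$ has a common optimal state, which can be chosen pure.*

*Proof.* Put
$$Z(c,\varepsilon)=\begin{pmatrix}(1-c\varepsilon^2)X&\varepsilon\beta^*\\ \varepsilon\beta&Y\end{pmatrix}.$$
By a Schur complement, $Z(c,\varepsilon)\in K$ if and only if
$$\Lambda(X)+\varepsilon^2\big(\Lambda(\beta)^*L(Y)^{-1}\Lambda(\beta)-c\Lambda(X)\big)\preceq I.$$
As $\varepsilon\to0$, the states maximizing the left side accumulate only in $\Omega_X$. Its maximum over all states is therefore $1+\varepsilon^2(Q(Y,\beta)-c)+o(\varepsilon^2)$. Consequently there are numbers $c_\varepsilon\to Q(Y,\beta)$ with $Z(c_\varepsilon,\varepsilon)\in\partial K(m+k)$.

On the other hand, by (3.1) and $f_N(X)=0$,
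$$f_N(Z(c,\varepsilon))=\varepsilon^2\big(\Psi(Y,\beta)-c\kappa f_N(Y)\big)+O(\varepsilon^4),$$
uniformly for bounded $c$. Here $\Psi$ is the part of $f_N$ bilinear in $(\beta,\beta^*)$. The constant $\kappa=df_{N,m}(X)[X]$ is nonzero by Lemma 1(d). Since $f_N$ vanishes on $\partial K(m+k)$ by (3.2), we get
$$\kappa f_N(Y)\,Q(Y,\beta)=\Psi(Y,\beta).$$
This proves (a), using continuity of $Q$ where $f_N(Y)=0$.

Now let $Y=Y'\oplus Y''$ and $\beta=\binom{\beta'}{\beta''}$. Conjugation by $I\oplus I\oplus(-I)$ shows that $\Psi$ has no terms mixing $\beta'$ and $\beta''$. By (3.1),
$$\Psi(Y,\beta)=\Psi(Y',\beta')f_N(Y'')+\Psi(Y'',\beta'')f_N(Y').$$
Hence $Q(Y,\beta)=Q(Y',\beta')+Q(Y'',\beta'')$.

Every $q_\omega$ is additive in the same way. So a state optimal for the direct sum of a list is optimal for each member. The maximum is attained at an extreme point of $\Omega_X$, which is a pure state. ∎

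The GNS construction for $\omega\in\Omega_X$ gives a representation $a_j\mapsto A_j$ of $\mathcal A$ on a Hilbert space $\mathcal H$. It also gives a cyclic unit vector $v\in\mathcal H\otimes\mathbb C^m$ with $L_A(X)v=0$. For $T\in M_{k\times m}$ we have $\Lambda(TX)=(I\otimes T)\Lambda(X)$, so
$$q_\omega(Y,TX)=\big\langle L_A(Y)^{-1}(I\otimes T)v,\ (I\otimes T)v\big\rangle. \tag{4.1}$$

## 5. Linear growth: (2) implies (1)

Assume $\rho<\infty$. Put
$$\ell_0=\min\big(\tfrac{g+1}2\rho,\ \sup_n e_n\big).$$
We construct a defining pencil of size at most $\ell_0$. Together with (2.2), this also proves the size formula.

### Step 1. Limit polynomials

By (3.1), $k\deg f_{km,m}\le D_{km}\le\rho km$. So the chain (3.2) stabilizes. Its limit $h_m$ satisfies
$$h_m(0)=1,\quad f_m\mid h_m,\quad\deg h_m\le\rho m,\quad h_{a+b}(X\oplus Y)=h_a(X)h_b(Y).$$
It is conjugation invariant, and its degree in the first rows is at most $\sup_n e_n$. Also
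$$\deg(h_m/f_m)\le\rho m-D_m=o(m).$$

Call $X\in\partial K(m)$ *regular* if $dh_m(X)\ne0$.

**Claim.** *For every $X\in\partial K(m)$ and all large $k$, the point $X^{\oplus k}$ is a limit of regular points.*

Suppose a neighbourhood $U$ of $X^{\oplus k}$ in $\partial K(km)$ has no regular point. Put $u=h_{km}/f_{km}$. On the boundary, $dh_{km}=u\,df_{km}$. So $u$ vanishes on $U$ by Lemma 1(c).

Apply Lemma 2 with $V_0=\{t_1X\oplus\dots\oplus t_kX:t\in\mathbb R^k\}$. Then $u_{\rm low}$ vanishes whenever $t$ is near $(1,\dots,1)$ and $\max_i t_i=1$. Hence $\prod_i(1-t_i)$ divides $u_{\rm low}$, and $\deg u\ge k$. This is impossible for large $k$, because $\deg u=o(k)$. The claim follows.

### Step 2. An operator pencil defining $K$

The matrix tuples $A$ with $K\subset\mathcal D_A$ are uniformly bounded, since $0\in\operatorname{int}K(1)$. Let $a$ be their direct sum, and let $\mathcal A$ be the unital $C^*$-algebra it generates. By the separation theorem, Section 4 applies.

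Let $X$ be regular. Then Lemma 6 applies for all large $N$. By compactness, some state $\omega_X\in\Omega_X$ is optimal for all test pairs of all sizes. Let $(A^X,\mathcal H_X,v_X)$ be its GNS data. Let $E_X\subset\mathcal H_X$ be the span of the components of $v_X$.

From now on, let
$$A=\bigoplus_XA^X\quad\text{on}\quad\mathcal H=\bigoplus_X\mathcal H_X,$$
where $X$ runs over the regular points of all levels. The span $\mathcal H_0$ of the spaces $w(A)E_X$, over all words $w$ and regular $X$, is dense in $\mathcal H$.

Clearly $K\subset\mathcal D_A$. The operator $L_A(X)$ is noninvertible at every regular point, and hence at limits of regular points. By the claim, it is noninvertible at every boundary point of $K$. But $L_A(tZ)\succeq(1-t)I$ for $Z\in\mathcal D_A$ and $0\le t<1$. Therefore $K=\mathcal D_A$.

### Step 3. The resolvent is rational

Let $\mathcal U_n\subset M_n^g$ be the component of $0$ in the open set where $L_A$ is invertible. For $\xi,\eta\in\mathcal H$, define a holomorphic $M_n$-valued function on $\mathcal U_n$ by
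$$R_{\eta,\xi}(Y)=(\eta^*\otimes I)\,L_A(Y)^{-1}(\xi\otimes I).$$
We claim that $h_nR_{\eta,\xi}$ is a polynomial for all $n$ and all $\xi,\eta\in\mathcal H_0$. It suffices to check this near $0$.

For $\xi,\eta\in E_X$, it follows from Lemma 6(a), (4.1) and polarization, because $(I\otimes T)v_X$ ranges over $E_X\otimes\mathbb C^n$. For vectors in different summands, $R_{\eta,\xi}=0$.

To pass from $\xi$ to $A_j\xi$, evaluate at
$$\tilde Y_i=\begin{pmatrix}Y_i&\varepsilon\delta_{ij}I\\0&0\end{pmatrix}.$$
The upper right block of $R_{\eta,\xi}(\tilde Y)$ is $\varepsilon R_{\eta,A_j\xi}(Y)$. Conjugation can shrink $\varepsilon$ to $0$, so $h_{2n}(\tilde Y)=h_n(Y)$. Exchanging the two diagonal blocks passes from $\eta$ to $A_j\eta$. The claim follows by induction on word length.

Let $\chi_n$ be the least common multiple of the reduced denominators of all entries of these $R_{\eta,\xi}$. A rational function in lowest terms cannot be holomorphic at a zero of its denominator. Thus
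$$\chi_n\mid h_n,\qquad \chi_n\ \text{ has no zero in }\ \mathcal U_n. \tag{5.1}$$

### Step 4. Degree in a Hermitian direction

We show that for $\Delta\in\mathbb H_n^g$ and every $W\in M_n^g$,
$$\deg_s\chi_n(W+s\Delta)\le\deg_s h_n(s\Delta). \tag{5.2}$$

Treat $W$ as a variable, and let $c(W)s^k$ be the leading term of $\chi_n(W+s\Delta)$. For real $\sigma$ we have $\|L_A(i\sigma\Delta)^{-1}\|\le1$. So $W+i\sigma\Delta\in\mathcal U_n$ for all real $\sigma$ and all $W$ in the convex open set $\{\|\sum_j A_j\otimes W_j\|<1\}$.

On this set the functions $(i\sigma)^{-k}\chi_n(W+i\sigma\Delta)$ have no zeros. As $\sigma\to\infty$, they converge locally uniformly to $c\not\equiv0$. By Hurwitz's theorem, $c(0)\ne0$. Hence $k=\deg_s\chi_n(s\Delta)$, and (5.2) follows from (5.1) and $h_n(0)=1$.

### Step 5. A uniform bound on spectra

Let $\Theta$ be any $g\times g$ matrix of noncommutative polynomials with $\Theta(0)=I$. Suppose that
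$$b=\sum_{i,j}A_i\,\Theta_{ij}(A)\,A_j$$
is self-adjoint. We show that $b$ has at most $\ell_0$ nonzero spectral values.

First realize $\Theta$ by a nilpotent tuple. Consider the space of $\mathbb C^g$-valued noncommutative polynomials of degree at most $\deg\Theta$, and let $n$ be its dimension. Let $W_j$ delete a final letter $x_j$ and annihilate all other words. Put $Bz=\Theta z$ for $z\in\mathbb C^g$, and let $C$ take the constant term. The coefficient of a word $w$ in $\Theta$ is then $Cw(W)B$.

Since $CB=I$, there is a basis in which $B=\binom I0$ and $C=(I\ \ 0)$. The tuple $W$ is jointly nilpotent. The upper left $g\times g$ block of $L_A(W)^{-1}=\sum_w w(A)\otimes w(W)$ is $\Theta(A)$.

On $\mathbb C^{1+n}$, with coordinates $0,\dots,n$, put
$$\Delta_j=E_{0j}+E_{j0},\qquad Z_s=(0\oplus W)+s\Delta.$$
By nilpotency, the segment from $0$ to $Z_0$ lies in $\mathcal U_{n+1}$. Also $h_{n+1}(Z_0)=1$, since $0$ is in the closure of the conjugation orbit of $Z_0$. Put $\chi(s)=\chi_{n+1}(Z_s)$. Its degree has two bounds.

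* The tuple $\Delta$ is supported on $g+1$ coordinates. By (5.2), $\deg\chi\le\deg h_{g+1}\le(g+1)\rho$.
* Conjugation by $\operatorname{diag}(s,I)$ moves all dependence on $s$ into the first rows, as $s^2$. So $\deg\chi\le\deg_s h_{n+1}(Z_s)\le2\sup_N e_N$.

Thus $\deg\chi\le2\ell_0$.

For small $s$, the $(0,0)$ block of $L_A(Z_s)^{-1}$ is $(I-s^2b)^{-1}$, by a Schur complement. Let $\mu_\xi$ be the spectral measure of $b$ at $\xi\in\mathcal H_0$. By Step 3,
$$\chi(s)\int\frac{d\mu_\xi(x)}{1-s^2x}$$
is a polynomial. By Stieltjes inversion, $\mu_\xi$ is finitely supported. Each nonzero atom $x$ gives two complex zeros $\pm x^{-1/2}$ of $\chi$. Since $\chi$ does not depend on $\xi$ and $\mathcal H_0$ is dense, $b$ has at most $\ell_0$ nonzero spectral values.

### Step 6. Finite dimensionality

Let $\mathcal B$ be the $C^*$-algebra generated by $A_1,\dots,A_g$, with no unit adjoined. The elements in Step 5 are exactly the self-adjoint elements $\sum_j A_j^2+u(A)$, where every term of $u$ has degree at least three.

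The operators $u(A)$ form a $*$-algebra. By the Weierstrass theorem, its closure contains each $A_j$. So the elements of Step 5 are dense in the self-adjoint part of $\mathcal B$. By continuity of the spectrum, every self-adjoint element of $\mathcal B$ has at most $\ell_0$ nonzero spectral values.

It is standard that an infinite-dimensional $C^*$-algebra contains a self-adjoint element with infinite spectrum. Hence $\mathcal B\cong\bigoplus_iM_{\ell_i}$, and $\sum_i\ell_i\le\ell_0$.

Represent $\mathcal B$ faithfully on $\mathbb C^{\sum\ell_i}$. This preserves the nonzero spectrum of every $\sum_j A_j\otimes X_j$, so it preserves $\mathcal D_A=K$. ∎

## 6. The quadratic gap: (4) implies (1)

Let $\mathcal L$ be the compact set of all $A\in\mathbb H_r^g$ with $K\subset\mathcal D_A$. By $r$-maximality and separation, $K=\bigcap_{A\in\mathcal L}\mathcal D_A$.

We apply Section 4 to $\mathcal A=C(\mathcal L,M_r)$, with the coordinate functions as the $a_j$. A pure state on $M_n(\mathcal A)$ is given by some $A\in\mathcal L$ and a unit vector $v\in\mathbb C^r\otimes\mathbb C^n$.

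For $A\in\mathcal L$, $V\in M_r$ and $Y\in\operatorname{int}K$, put
$$R_{A,V}(Y)=(V^*\otimes I)L_A(Y)^{-1}(V\otimes I).$$
Fix $Y$. After clearing nonzero determinants, the equation $R_{A,V}(Y)=R_{A',V'}(Y)$ is polynomial in the real coordinates of $(A,V,A',V')$. By Hilbert's basis theorem, the equations for finitely many $Y$ imply all the others. Let $Y_0\in\operatorname{int}K(k_0)$ be the direct sum of these $Y$. Then
$$R_{A,V}(Y_0)\ \text{ determines }\ R_{A,V}\ \text{ at all levels.} \tag{6.1}$$
Put $t=rk_0^2$.

Call an irreducible polynomial on $M_n^g$ *good* if it divides $\det L_A$ for some $A\in\mathcal L$. Otherwise call it *bad*.

**Lemma 7.** *Let $n\ge r$ and $N=2n+t$. If $P$ is a bad factor of $f_n$, then $P^2\mid f_{N,n}$.*

*Proof.* Suppose $P$ has multiplicity one in $f_{N,n}$. By Lemma 1(a), there is $X\in\partial K(n)$ with $P(X)=0$ and $df_{N,n}(X)\ne0$.

By Lemma 1(d), the functional $Z\mapsto\omega(\Lambda(Z))$ is the same for all $\omega\in\Omega_X$. Extend it complex linearly and take $Z=TX$. We see that $\langle(I\otimes T)v,v\rangle$ is the same for all pure states $(A,v)\in\Omega_X$. So one $r$-dimensional subspace $\mathcal M\subset\mathbb C^n$ satisfies $v\in\mathbb C^r\otimes\mathcal M$ for all of them.

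Fix an orthonormal basis $(u_i)$ of $\mathcal M$, and let $(\mathbf b_i)$ be the standard basis of $\mathbb C^r$. Write $v=\sum_iV\mathbf b_i\otimes u_i$ with $V\in M_r$. By (4.1),
$$q_{A,v}(Y,TX)=\langle R_{A,V}(Y)z_T,z_T\rangle,\qquad z_T=\sum_i\mathbf b_i\otimes Tu_i.$$

Let $T_1,\dots,T_{rk_0}$ be a basis of the $k_0\times n$ matrices vanishing on $\mathcal M^\perp$. The test pairs $(Y_0,T_iX)$ have total size $t$. Suppose a pure state $(A,v)$ is optimal for all of them. The nonnegative Hermitian form $T\mapsto Q(Y_0,TX)-q_{A,v}(Y_0,TX)$ then vanishes on this basis, and hence on its span. This determines $R_{A,V}(Y_0)$. By (6.1), all such states have the same function $R_{A,V}$.

Fix one such state $(A,v)$. For each $Y\in\operatorname{int}K(n)$, Lemma 6(b) provides one that is also optimal for the test pair $(Y,X)$. Therefore
$$\psi(Y):=\langle L_A(Y)^{-1}v,v\rangle=Q(Y,X)\qquad(Y\in\operatorname{int}K(n)).$$
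The reduced denominator of $\psi$ divides $\det L_A$. By Lemma 6(a), it also divides $f_{N,n}$. It vanishes at $X$, because $\psi(sX)=1/(1-s)$. The only irreducible factor of $f_{N,n}$ vanishing at $X$ is $P$. So $P\mid\det L_A$, and $P$ is good, a contradiction. ∎

Let $b_n$ be the product of the bad factors of $f_n$, normalized by $b_n(0)=1$. Let $N=2n+t$ with $n\ge r$. A good factor of $f_N$ restricts on level $n$ to a product of good polynomials. So Lemma 7 gives $b_n(X)^2\mid b_N(X\oplus0)$.

By (3.1), $b_N(X\oplus Y\oplus0_t)$ divides $f_N(X)f_N(Y)$. It therefore equals $b_N(X\oplus0)\,b_N(Y\oplus0)$. Hence
$$\deg b_{2n+t}\ge4\deg b_n.$$
Starting at $n=r$, we get $D_{2^i(r+t)-t}\ge4^i\deg b_r$ for all $i$. Since $D_n=o(n^2)$, it follows that $b_r=1$.

Thus $f_r$ divides $\det L_A$ for a finite direct sum $A$ of members of $\mathcal L$. We have $K\subset\mathcal D_A$, and $L_A$ is singular on $\partial K(r)$. So $K(r)=\mathcal D_A(r)$. Both sets are matrix convex and $r$-maximal, so $K=\mathcal D_A$. ∎

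## 7. Small row degree: (3) implies (4)

For $u\in\mathbb C^m$ and a $g$-tuple $\gamma$ of row vectors, write $u\gamma=(u\gamma_1,\dots,u\gamma_g)\in M_m^g$. Let $\partial_\Delta$ denote the derivative in direction $\Delta$. The next lemma is modelled on Frobenius's trace identity and on Cayley's identity for $\det(\partial)$.

**Lemma 8.** *Let $N=m^2$ and suppose $e_N<m$. For all column vectors $u^1,\dots,u^m$ and row tuples $\gamma^1,\dots,\gamma^m$,*
$$\det\big(\partial_{u^i\gamma^l}\big)_{i,l=1}^m\ \frac1{f_{N,m}}=0.$$

*Proof.* Write $f=f_N$, and fix $X\in M_m^g$ with $f(X)\ne0$. Let $\Phi$ be $f$ or $1/f$. For $\Delta^1,\dots,\Delta^m\in M_m^g$, consider the multilinear form on $M_m$ given by
$$B(T_1,\dots,T_m)=\Phi(X)^{-m}\,\partial_{t_1}\cdots\partial_{t_m}\Phi\Big(X\otimes I_m+\sum_lt_l\,\Delta^l\otimes T_l\Big)\Big|_{t=0}.$$
It is conjugation invariant, so it is a linear combination of products of traces:
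$$B(T_1,\dots,T_m)=\sum_{\sigma\in S_m}c^\Phi_\sigma(\Delta^1,\dots,\Delta^m)\sum_{i_1,\dots,i_m}\prod_l(T_l)_{i_{\sigma(l)},\,i_l}.$$
At $T_l=E_{\sigma(l),l}$, the value of $B$ is $c_\sigma^\Phi$ if $\sigma$ is a permutation. It is $0$ if $\sigma$ is any other map. Taking every $T_l=E_{11}$ and using (3.1), we get
$$\Phi(X)^{-1}\,\partial_{\Delta^1}\cdots\partial_{\Delta^m}\Phi(X)=\sum_\sigma c_\sigma^\Phi(\Delta^1,\dots,\Delta^m). \tag{7.1}$$

For a permutation $\sigma$ and $T_l=E_{\sigma(l),l}$, the argument of $\Phi$ is a direct sum over the cycles $C$ of $\sigma$. By (3.1), its $f$-value divided by $f(X)^m$ is a product over these cycles. By invariance under diagonal conjugation, the factor for $C$ is a polynomial in $\prod_{l\in C}t_l$ with constant term $1$. Inverting the factor changes the sign of its linear coefficient. Hence
$$c_\sigma^{1/f}=(-1)^m\operatorname{sgn}(\sigma)\,c_\sigma^f. \tag{7.2}$$

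Since $e_N<m$ and $f$ is conjugation invariant, $\partial_{U\Gamma^1}\cdots\partial_{U\Gamma^m}f=0$ for every $U\in\mathbb C^N$ and all row tuples $\Gamma^l$. Let $(\mathbf b_i)$ be the standard basis of $\mathbb C^m$. Take $U=\sum_iu^i\otimes\mathbf b_i$ and $\Gamma^l=\gamma^l\otimes\mathbf b_l^T$. Then $U\Gamma^l=\sum_iu^i\gamma^l\otimes E_{il}$, so
$$\sum_\sigma c^f_\sigma\big(u^{\sigma(1)}\gamma^1,\dots,u^{\sigma(m)}\gamma^m\big)=0.$$
Replace each $u^i$ by $u^{\tau(i)}$, multiply by $\operatorname{sgn}\tau$, and sum over $\tau\in S_m$. With $\pi=\tau\sigma$, this gives
$$\sum_\pi\operatorname{sgn}\pi\sum_\sigma\operatorname{sgn}\sigma\ c^f_\sigma\big(u^{\pi(1)}\gamma^1,\dots,u^{\pi(m)}\gamma^m\big)=0.$$
By (7.2) and (7.1), this is the asserted identity at $X$. ∎

Assume (3). Then $D_n\le ne_n=o(n^2)$, and Lemma 8 applies for all large $m$. Fix such an $m$.

Let $P$ be an irreducible factor of $f_m$. Write $f_{m^2,m}=P^\mu G$, with $\mu\ge1$ and $P\nmid G$. In the identity of Lemma 8, the term of pole order $\mu+m$ along $P$ is
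$$(-1)^m\mu(\mu+1)\cdots(\mu+m-1)\,\frac{\det(\partial_{u^i\gamma^l}P)}{P^{\mu+m}G}.$$
All other terms have smaller pole order. So $P$ divides $\det(\partial_{u^i\gamma^l}P)$.

Let $X\in\partial K(m)$ satisfy $df_m(X)\ne0$. Write the supporting functional of Lemma 1(d) as $\varphi(Z)=\sum_j\operatorname{tr}(B_jZ_j)$, with Hermitian $B_j$. It is a multiple of $dP(X)$ for the factor $P$ vanishing at $X$. Hence the bilinear form $(u,\gamma)\mapsto\varphi(u\gamma)$ has rank less than $m$. This means that the $B_j$ have a common kernel vector $u\ne0$. So $\varphi(Z)$ depends only on the compression of $Z$ to $u^\perp$.

Let $K'\supset K(m)$ be the convex set of tuples whose compressions of size $m-1$ all lie in $K$. Padding such a compression by $0$ gives a point of $K(m)$. So $\varphi\le1$ on $K'$, and $X\notin\operatorname{int}K'$.

By Lemma 1(c), no point of $\partial K(m)$ is interior to $K'$. Therefore $K'=K(m)$. This holds for all $m$ greater than some $r$. By induction on $m$, the set $K$ is $r$-maximal. ∎

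## 8. The real case, sharpness and the corollaries

### Real symmetric matrices

The implications from (1) hold as before. For the converses, let $K$ be a real matrix convex body with $0\in\operatorname{int}K(1)$. Put
$$\iota(X+iY)=\begin{pmatrix}X&-Y\\Y&X\end{pmatrix},\qquad K_{\mathbb C}(n)=\{Z\in\mathbb H_n^g:\iota(Z)\in K(2n)\}.$$
The map $\iota$ sends complex isometries to real isometries, so $K_{\mathbb C}$ is a matrix convex body. It is $r$-maximal if $K$ is, because a real $r$-dimensional subspace of $\mathbb C^n$ lies in a complex subspace of dimension at most $r$.

Apply Lemma 2 to the subspace of tuples $\iota(Z)\oplus0$. It gives $D_n(K_{\mathbb C})\le D_N(K)$ for $N\ge2n$. So conditions (2) and (4) pass to $K_{\mathbb C}$, and $\rho(K_{\mathbb C})\le2\liminf D_N(K)/N$.

If $K_{\mathbb C}=\mathcal D_A$, then the real tuple $\iota(A)$ defines $K$ and has twice the size. This proves the real statement.

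### Sharpness

The free ball $\{X:\sum_j X_j^2\preceq I\}$ has $\rho\le2$. It equals $\mathcal D_A$ for the tuple $A_j=E_{0j}+E_{j0}$ of size $g+1$. For $g\ge2$ these matrices generate $M_{g+1}$, and such a pencil has minimal size [HKMV, §2.1]. For $g=1$ minimality is clear. So the constant $(g+1)/2$ is attained.

Next consider the $1$-maximal set
$$K=\{(X_1,X_2):\ \cos\theta\,X_1+\sin\theta\,X_2\preceq I\ \text{ for all }\theta\}.$$
At a boundary point, the nonnegative function $\theta\mapsto\det(I-\cos\theta\,X_1-\sin\theta\,X_2)$ has a zero. Hence the polynomial
$$z\mapsto\det\big(2zI-z^2(X_1-iX_2)-(X_1+iX_2)\big)$$
has a multiple root. Its discriminant, as a polynomial of formal degree $2n$ in $z$, has degree at most $n(4n-2)$ in $X$. The discriminant is nonzero when $X_2=0$ and $X_1$ has distinct eigenvalues in $(0,1)$. So $D_n\le4n^2-2n$.

This $K$ is not a free spectrahedron; this is known [FNT], and here is a direct proof. Suppose $K=\mathcal D_A$. The pair of Pauli matrices $(\sigma_x,\sigma_y)$ lies in $K$, so $\|A_1+iA_2\|\le1$. Since $K(1)$ is the unit disc, for each $\theta$ there is a unit vector $v$ with $\operatorname{Re}e^{-i\theta}\langle(A_1+iA_2)v,v\rangle=1$. Then every $e^{i\theta}$ is an eigenvalue of the finite matrix $A_1+iA_2$, which is impossible.

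This completes the proof of Theorem A. ∎

### Proof of Corollary B

Put $K=\overline S$. An affine relation valid on $K(1)$ holds at every level, as one sees by compressing to vectors. Such a relation is a pair of LMIs. After eliminating variables, we may therefore assume that $K(1)$ has interior; the case of a single point is trivial.

In the remaining variables, choose for each $P_i$ a minor of largest size that is not identically zero. Take $1$ if $P_i\equiv0$. The product $F$ of these minors has degree at most $Cn$.

On a small ball around a point where $F\ne0$, all the ranks are constant. That ball is either contained in $S(n)$ or disjoint from it. So $F$ vanishes on $\partial K(n)$. Thus $D_n\le Cn$ for infinitely many $n$, and Theorem A applies. ∎

### Proof of Corollary C

Suppose a set is convex at every level and closed under unitary conjugation, direct sums and direct summands. Then it is matrix convex. Indeed, averaging a block tuple with its conjugate by $I\oplus(-I)$ gives its block diagonal part.

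This applies to $\{p\succeq0\}$, so Corollary B gives (a); the empty set is defined by $-1\succeq0$.

It also applies to a convex $\mathcal D_p$, which equals $\{X:p(tX)\text{ is invertible for }0\le t\le1\}$. Corollary B with $C=\delta d$ gives $\overline{\mathcal D_p}=\mathcal D_A$. An open convex set is the interior of its closure, so $\mathcal D_p=\{L_A\succ0\}$. This proves (d).

Part (b) is Corollary B with one affine linear matrix at each level.

For (c), the cone $K(n)$ is invariant under $X\mapsto T^*XT$ for invertible $T$. So this map multiplies $f_n$ by a scalar. Taking $T=\operatorname{diag}(t,1,\dots,1)$ with $t\in\mathbb C^\times$ shows that all monomials of $f_n$ have the same degree in the first rows. By symmetry $D_n=ne_n$, and the equivalence of (1) and (3) gives (c). ∎
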